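# A short proof of the Pal–Sahasrabuddhe theorem on minimal unitary dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Sahasrabuddhe characterized, by five operator identities, the commuting contractions $T_1,\dots,T_n$ that have a unitary dilation whose product is the minimal unitary dilation of $T_1\cdots T_n$. We give a short, self-contained proof of the full theorem, including both uniqueness statements. We use coordinates in which the dilation is block diagonal, so that the proof reduces to comparing coefficients. The isometric version and the symmetry under adjoints follow in a few lines. We also show that three of the five identities are redundant.

## 1. Introduction

Let $T_1,\dots,T_n$ be commuting contractions on a complex Hilbert space $\mathcal H$. For a contraction $A$ write $D_A=(I-A^*A)^{1/2}$. Put
$$
T=T_1\cdots T_n,\qquad T_i'=\prod_{j\ne i}T_j,\qquad D=D_T,\qquad \mathcal D=\overline{\operatorname{ran}}\,D .
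$$
All projections are orthogonal, $P^\perp=I-P$, and $\bigvee$ denotes closed linear span.

A *unitary dilation* of $(T_1,\dots,T_n)$ is a tuple of commuting unitaries $W_1,\dots,W_n$ on a space $\mathcal K\supseteq\mathcal H$ such that
$$
P_{\mathcal H}W_1^{k_1}\cdots W_n^{k_n}|_{\mathcal H}=T_1^{k_1}\cdots T_n^{k_n}\qquad(k_1,\dots,k_n\ge0).
$$
It is *minimal* if the spaces $W_1^{k_1}\cdots W_n^{k_n}\mathcal H$, with $k_i\in\mathbb Z$, span a dense subspace of $\mathcal K$. Isometric dilations are defined in the same way, with $k_i\ge 0$ in the definition of minimality.

**Theorem 1** (Pal–Sahasrabuddhe [8, Theorems 1.3 and 3.8]). *Let $W$ on $\mathcal K$ be a minimal unitary dilation of $T$.*

**(a)** *The tuple $(T_1,\dots,T_n)$ has a unitary dilation $(W_1,\dots,W_n)$ on $\mathcal K$ with $W_1\cdots W_n=W$ if and only if there are projections $P_1,\dots,P_n$ and commuting unitaries $U_1,\dots,U_n$ on $\mathcal D$, with $U_1\cdots U_n=I$, such that for all $i,j$*
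$$DT_i=P_i^\perp U_i^*D+P_iU_i^*DT,\tag{1}$$
$$P_i^\perp U_i^*P_j^\perp U_j^*=P_j^\perp U_j^*P_i^\perp U_i^*,\tag{2}$$
$$U_iP_iU_jP_j=U_jP_jU_iP_i,\tag{3}$$
$$DU_iP_iU_i^*D=D_{T_i}^2,\tag{4}$$
$$P_1+U_1^*P_2U_1+\dots+U_1^*\cdots U_{n-1}^*P_nU_{n-1}\cdots U_1=I.\tag{5}$$
*The $P_i$ and $U_i$ are then unique.*

**(b)** *Such a dilation is minimal. If $(X_1,\dots,X_n)$ on $\mathcal K'$ is another unitary dilation whose product is a minimal unitary dilation of $T$, then there is a unitary $\rho:\mathcal K\to\mathcal K'$, fixing $\mathcal H$ pointwise, with $X_i=\rho W_i\rho^*$ for all $i$.*

### Previous work

The only proof of Theorem 1 that I know is the one in [8]. It has three stages.

1. It imports the isometric analogue [7, Theorem 1.1], which has its own long block-matrix proof.
2. It transfers (1)–(5) to the adjoint tuple, using fundamental operators, the Wold decomposition and the Berger–Coburn–Lebow model.
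3. It assembles both sets of data into doubly infinite matrices on Schäffer's space, and checks commutativity, unitarity and the product formula entry by entry.

The last two stages could be shortened by a unitary extension theorem of Berger, Coburn and Lebow ([4]; see [1, §2.4]), but all the work of [7] would remain. For $n=2$, Ball and Sau [2, Chapter 4] characterize the corresponding isometric dilations by fundamental operators and by regular factorizations.

### What is new

Sections 2 and 3 give a direct proof of Theorem 1 that replaces all three stages. It quotes no dilation or model theorem. It uses no fundamental operators, no data for the adjoint tuple and no operator matrices.

The computations in [7, 8] are long mainly because Schäffer's matrices have off-diagonal blocks. We embed $\mathcal H$ differently, so that the dilation is the direct sum
$$
W_i=M_{(P_i^\perp+zP_i)U_i^*}\oplus R_i\quad\text{on } L^2(\mathcal D)\oplus\mathcal R .
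$$
Here the $R_i$ are commuting unitaries that exist for every tuple. Conditions (2), (3) and (5) express that the first summands commute and have product $M_z$. Condition (1) is the vanishing of one Fourier coefficient, and (4) is Pythagoras' theorem.

The two preparatory ingredients are known, and we prove both in full. The embedding in §2.1 is a two-sided form of Douglas's model [5], applied to $T^*$. Sau [6] and Ball and Sau [1, 2] used that model for tuples, with the unitaries $R_i$ and direct sums of the above kind. Lemma 3 is essentially due to Berger, Coburn and Lebow [4] and Bercovici, Douglas and Foias [3].

Section 4 is not needed for Theorem 1. It deduces the results of stages 1 and 2 as corollaries. It also proves a strengthening that appears to be new: (2), (3), (4) and the commutativity of the $U_i$ follow from the other conditions.

## 2. Preparation

Let $L^2(\mathcal D)$ be the Hilbert space of series $\sum_{k\in\mathbb Z}z^kd_k$ with $d_k\in\mathcal D$ and $\sum\|d_k\|^2<\infty$. Let $\mathcal N$ be the subspace where $d_k=0$ for $k<0$. We write constants as $z^0d$, to distinguish them from vectors of $\mathcal H$. Multiplication by an operator polynomial $\Phi$ is denoted by $M_\Phi$.

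### 2.1. A model for the minimal unitary dilation of $T$

**Lemma 2.** *There are commuting unitaries $R_1,\dots,R_n$ on a Hilbert space $\mathcal R$, with product $R$, and a linear map $Q:\mathcal H\to\mathcal R$ such that*
$$
QT_i=R_iQ,\qquad \|Qh\|=\lim_k\|T^kh\|,\qquad \mathcal R=\bigvee_{m\ge0}R^{-m}Q\mathcal H .
$$

*Proof.* Consider the sequences $x=(x_k)_{k\ge0}$ in $\mathcal H$ with $x_{k+1}=Tx_k$ for all large $k$. The norms $\|x_k\|$ are eventually nonincreasing, so by polarization $\langle x,y\rangle=\lim\langle x_k,y_k\rangle$ exists. Factor out the null vectors and complete to obtain $\mathcal R$.

The maps $R_ix=(T_ix_k)_k$ are commuting contractions. Their product $R$ is induced by the shift $x\mapsto(x_{k+1})_k$, which is isometric and onto, so $R$ is unitary. Each $R_i$ has the contractive inverse $R^{-1}\prod_{j\ne i}R_j$, so it is unitary too.

Put $Qh=(T^kh)_k$. The first two properties are clear. The third holds because $R^mx=Qx_m$ for large $m$. ∎

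Define
$$
\mathcal K=L^2(\mathcal D)\oplus\mathcal R,\qquad W=M_z\oplus R,\qquad \Gamma h=\sum_{k\ge0}z^{-k-1}DT^kh .
$$
The sum of the terms $\|DT^kh\|^2=\|T^kh\|^2-\|T^{k+1}h\|^2$ telescopes, so $\|\Gamma h\|^2+\|Qh\|^2=\|h\|^2$. **We identify $h\in\mathcal H$ with $\Gamma h\oplus Qh\in\mathcal K$.** We also regard $L^2(\mathcal D)$, $\mathcal N$ and $\mathcal R$ as subspaces of $\mathcal K$. Then $\mathcal H\perp\mathcal N$.

Say that an operator $X$ on $\mathcal K$ *lifts* an operator $A$ on $\mathcal H$ if $X\mathcal N\subseteq\mathcal N$ and $Xh-Ah\in\mathcal N$ for all $h\in\mathcal H$. In that case $P_{\mathcal H}X|_{\mathcal H}=A$. If also $Y$ lifts $B$, then $XY$ lifts $AB$, because $XYh-ABh=X(Yh-Bh)+(X-A)Bh$.

The key identity comes from collecting powers of $z$. If $F,G\in\mathcal B(\mathcal D)$ and $A$ commutes with $T$, then
$$
(F+zG)\Gamma h-\Gamma Ah=z^0GDh+\sum_{k\ge0}z^{-k-1}\,(FD+GDT-DA)\,T^kh. \tag{6}
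$$
Thus *the left side lies in $\mathcal N$ for all $h$ if and only if $DA=FD+GDT$, and it then equals $z^0GDh$.*

Taking $F=0$, $G=I$, $A=T$ and using $RQ=QT$ gives
$$
Wh-Th=z^0Dh. \tag{7}
$$
So $W$ lifts $T$, and is therefore a unitary dilation of $T$. It is minimal: by (7), the space $\bigvee_{k\in\mathbb Z}W^k\mathcal H$ contains $L^2(\mathcal D)$, hence $Q\mathcal H$, hence $\mathcal R$.

Finally,
$$
\mathcal N=\{x\in\mathcal K:\ P_{\mathcal H}W^kx=0\text{ for all }k\ge0\}. \tag{8}
$$
The inclusion $\subseteq$ holds because $W\mathcal N\subseteq\mathcal N\perp\mathcal H$. Now let $x$ belong to the right side and be orthogonal to $\mathcal N$. For every $k\ge0$ it is orthogonal to $W^{-k}\mathcal H$, and also to $W^k\mathcal H\subseteq\mathcal H\oplus\mathcal N$. So $x=0$ by minimality, which proves (8).

### 2.2. Linear factors of $z$

**Lemma 3.** *Let $\Phi_i=F_i+zG_i$ with $F_i,G_i\in\mathcal B(\mathcal D)$. The $M_{\Phi_i}$ are commuting unitaries with product $M_z$ if and only if*
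$$
\Phi_i=(P_i^\perp+zP_i)U_i^*, \tag{9}
$$
*where the $P_i$ are projections, the $U_i$ are commuting unitaries with product $I$, and (2), (3), (5) hold.*

*Proof. Unitarity.* A polynomial of the form (9) is unitary for $|z|=1$. Conversely, let $\Phi=F+zG$ be unitary for $|z|=1$. Then $U^*:=F+G$ is unitary, and the coefficient of $z$ in $\Phi^*\Phi=I$ gives $F^*G=0$. If $P$ is the projection onto $\overline{\operatorname{ran}}\,G$, it follows that $G=PU^*$ and $F=P^\perp U^*$. So we may assume (9), with projections $P_i$ and unitaries $U_i$.

*Commutativity.* The polynomial $\Phi_i\Phi_j-\Phi_j\Phi_i$ has degree at most two. It vanishes exactly when its constant coefficient, its $z^2$-coefficient and its value at $1$ vanish. These three conditions are (2), the adjoint of (3), and $U_iU_j=U_jU_i$.

*Product.* Let $E_k$ be the $k$-th summand in (5), which is a projection. Moving the unitaries to the right gives
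$$
\Phi_1\cdots\Phi_n=\big(I+(z-1)E_1\big)\cdots\big(I+(z-1)E_n\big)\,U_1^*\cdots U_n^* .
$$
If this equals $zI$, its value and derivative at $z=1$ give $U_n\cdots U_1=I$ and $\sum E_k=I$, which is (5). Conversely, assume these two identities. Projections with sum $I$ are mutually orthogonal, so the product is $I+(z-1)\sum E_k=zI$. ∎

## 3. Proof of Theorem 1

If $X$ is any minimal unitary dilation of $T$, then $\langle X^kh,X^lg\rangle=\langle T^{k-l}h,g\rangle$ for $k\ge l$ and $h,g\in\mathcal H$. Hence $\rho:W^kh\mapsto X^kh$ extends to a unitary that fixes $\mathcal H$ and satisfies $\rho W=X\rho$. We may therefore take $(W,\mathcal K)$ to be the model of §2.1.

**Sufficiency.** Given the $P_i$ and $U_i$, define $\Phi_i$ by (9) and put
$$
W_i=M_{\Phi_i}\oplus R_i. \tag{10}
$$
By Lemmas 2 and 3, these are commuting unitaries with product $W$. They leave $\mathcal N$ invariant. By (1), (6) and $R_iQ=QT_i$, we have $W_ih-T_ih\in\mathcal N$. So $W_i$ lifts $T_i$. Since products of lifts are lifts, $(W_1,\dots,W_n)$ is a dilation of $(T_1,\dots,T_n)$.

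**Necessity.** Let $(W_1,\dots,W_n)$ be a unitary dilation with product $W$, and put $W_i'=\prod_{j\ne i}W_j=WW_i^*$. For $k\ge0$ the dilation property gives
$$
P_{\mathcal H}W^k(W_ih-T_ih)=0,\qquad P_{\mathcal H}W^kW_i(Wh-Th)=0 .
$$
By (7) and (8), both $W_ih-T_ih$ and $W_i(z^0Dh)$ lie in $\mathcal N$. Since $W_i$ commutes with $W$, it follows that $W_i\mathcal N\subseteq\mathcal N$. So $W_i$ lifts $T_i$, for every $i$.

Next, $W_i^*W^2\mathcal N=WW_i'\mathcal N\subseteq W\mathcal N$, which is orthogonal to the constants. So $W_i$ maps the constants into $\mathcal N\ominus W^2\mathcal N$. That is,
$$
W_i(z^0d)=z^0F_id+zG_id\qquad(d\in\mathcal D)
$$
for some $F_i,G_i\in\mathcal B(\mathcal D)$. Since $W_i$ commutes with $W$, it acts on $L^2(\mathcal D)$ as $M_{\Phi_i}$, where $\Phi_i=F_i+zG_i$. The $M_{\Phi_i}$ are commuting isometries whose product $M_z$ is onto, so they are unitary. Lemma 3 now provides the $P_i$ and $U_i$, with all the required properties except (1) and (4).

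The unitary $W_i$ maps $L^2(\mathcal D)$ onto itself, so it also preserves $\mathcal R$. Hence the $L^2(\mathcal D)$-component of $W_ih-T_ih$ is $\Phi_i\Gamma h-\Gamma T_ih$. Since $W_ih-T_ih\in\mathcal N$, identity (6) gives (1) together with
$$
W_ih=T_ih+z^0P_iU_i^*Dh. \tag{11}
$$
Taking norms gives $\|h\|^2=\|T_ih\|^2+\|P_iU_i^*Dh\|^2$, which is (4).

**Minimality and uniqueness.** The dilation is minimal because the spaces $W^k\mathcal H$ already span a dense subspace of $\mathcal K$. Using $W_i^*=W_i'W^{-1}$, we have for $h,g\in\mathcal H$
$$
\langle W_iW^kh,W^lg\rangle=
\begin{cases}
\langle T_iT^{k-l}h,\,g\rangle,& k\ge l,\\[2pt]
\langle h,\,T_i'T^{l-k-1}g\rangle,& k<l.
\end{cases}
$$
So there is at most one unitary dilation on $\mathcal K$ with product $W$. Given $(X_1,\dots,X_n)$ as in (b), take $\rho$ as above for $X=X_1\cdots X_n$. Then $(\rho^*X_i\rho)_i$ is such a dilation, so $\rho^*X_i\rho=W_i$. This proves (b).

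For the same reason, any two families $(P_i,U_i)$ as in (a) give the same operators (10), and hence the same $\Phi_i$. They therefore coincide, because $U_i^*=\Phi_i(1)$ and $P_i^\perp=\Phi_i(0)U_i$. This completes the proof of Theorem 1. ∎

## 4. Complements

### 4.1. Isometric dilations and adjoints

Borrowing a term from [2], call a unitary (or isometric) dilation of the tuple *strongly minimal* if its product is a minimal unitary (or isometric) dilation of $T$. Together with Theorem 1, the next result gives the criterion of [7, Theorem 1.1] and the adjoint theorems [8, Theorems 1.2 and 3.10].

**Corollary 4.** *The tuple $(T_1,\dots,T_n)$ has a strongly minimal unitary dilation if and only if it has a strongly minimal isometric dilation. Either property holds for $(T_1,\dots,T_n)$ if and only if it holds for $(T_1^*,\dots,T_n^*)$.*

*Proof.* In the model, a strongly minimal unitary dilation consists of lifts, so it can be restricted to $\mathcal H\oplus\mathcal N$. By (7) this space is $\bigvee_{k\ge0}W^k\mathcal H$, so the restriction is a strongly minimal isometric dilation.

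Conversely, apply Lemma 2 to a strongly minimal isometric dilation $(V_1,\dots,V_n)$ in place of $(T_1,\dots,T_n)$. Then $Q$ is an isometry, so the $R_i$ are commuting unitary extensions of the $V_i$. They form a strongly minimal dilation because $\mathcal R=\bigvee_{k\in\mathbb Z}R^kQ\mathcal H$.

Finally, $(W_i)$ is a strongly minimal unitary dilation of $(T_i)$ exactly when $(W_i^*)$ is one of $(T_i^*)$. ∎

The sufficiency proof did not use (4). So by Corollary 4, the existence of the dilation is also characterized by the conditions of Theorem 1(a) for the adjoint tuple, with (4) omitted. This is [8, Theorem 4.3], without its hypothesis that $T^{*k}\to0$ strongly.

### 4.2. Three of the five identities are redundant

**Proposition 5.** *Let $P_i$ be projections and $U_i$ unitaries on $\mathcal D$, not assumed to commute. If (1), (5) and $U_n\cdots U_1=I$ hold, then the $U_i$ commute and (2), (3), (4) hold.*

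*Proof.* Define $\Phi_i=F_i+zG_i$ by (9) and $W_i$ by (10). The $W_i$ are unitaries commuting with $W$. By (1) and (6) they satisfy (11), so $W_i$ lifts $T_i$ and (4) holds. The product step of Lemma 3 did not use commutativity, so $W_1\cdots W_n=W$. Consequently
$$
W_i':=WW_i^*=W_{i+1}\cdots W_nW_1\cdots W_{i-1}
$$
lifts $T_i'$. It acts on $L^2(\mathcal D)$ as multiplication by $G_i^*+zF_i^*$, so (6) gives
$$
W_i'g=T_i'g+z^0F_i^*Dg\qquad(g\in\mathcal H). \tag{12}
$$

By Lemma 3 it suffices to show that $W_i$ and $W_j$ commute for $i\ne j$. By minimality of $W$, the operator $W_j^*W_i^*$ is determined by the compressions
$$
C_k=P_{\mathcal H}W^kW_j^*W_i^*|_{\mathcal H}\qquad(k\in\mathbb Z).
$$
So we need each $C_k$ to be symmetric in $i$ and $j$. For $k\le0$ we have $C_k=(T_iT_jT^{-k})^*$, and for $k\ge2$ we have $C_k=T^{k-2}T_j'T_i'$. Both are symmetric. We finish by showing that $C_1=S$, where $S=\prod_{m\ne i,j}T_m$.

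Compressing $W_j^*W_i'$ and $W_j^*W=W_j'$ to $\mathcal H$, and using (7), (11) and (12), we get
$$
C_1=T_j^*T_jS+DG_j^*F_i^*D,\qquad DG_j^*D=T_j'-T_j^*T=D_{T_j}^2ST_i .
$$
By (12),
$$
\|D_{T_j}Sg\|^2=\|Sg\|^2-\|T_i'g\|^2\le\|g\|^2-\|T_i'g\|^2=\|F_i^*Dg\|^2 .
$$
Hence $D_{T_j}^2S=YF_i^*D$ for some bounded $Y:\mathcal D\to\mathcal H$. By (1) and $F_i^*G_i=0$,
$$
DG_j^*D=YF_i^*DT_i=YF_i^*F_iD ,
$$
so $DG_j^*=YF_i^*F_i$ on $\mathcal D$. Since $F_i^*F_iF_i^*=F_i^*$, this gives $DG_j^*F_i^*D=YF_i^*D=D_{T_j}^2S$. Therefore $C_1=T_j^*T_jS+D_{T_j}^2S=S$. ∎
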